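\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\C}{\mathcal{C}}

\title{Linear inequalities on Tutte polynomials of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of T.~Brylawski [{\it Trans. Amer. Math. Soc.,} 171 (1972) 235--282] lists the linear equations satisfied by the coefficients of Tutte polynomials. We find the corresponding list of linear inequalities for graphs. To each Young diagram we attach a linear form in the coefficients, and we prove that it is non-negative on every graph with sufficiently many edges. Modulo Brylawski's equations, every linear form with this property is a non-negative combination of these forms, and none of them is redundant. We also determine all the minor-closed classes of matroids which satisfy the inequalities. They are exactly the classes which, together with their duals, have at most quadratic growth rate.
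\end{abstract}

\maketitle

\section{Tutte polynomials and their quotients}\label{intro}

Let $M$ be an $(n,r)$-matroid, that is, a matroid of rank $r$ on a set $E$ of $n$ elements. Its Tutte polynomial is
\[
T(M)=\sum_{i,j\ge0}t_{ij}x^iy^j=\sum_{A\subseteq E}(x-1)^{r-\rk(A)}(y-1)^{|A|-\rk(A)} .
\]
A graph may have loops, isthmuses and parallel edges, and we identify it with its cycle matroid. The word {\em large} always refers to the number of elements. An element is {\em ordinary} if it is neither a loop nor an isthmus.

Brylawski \cite{Bry} proved that if $n>m$, then the form
\[
J_m=\sum_{i=0}^m\sum_{j=0}^{m-i}(-1)^j\binom{m-i}{j}t_{ij}
\]
vanishes on $M$. Kung \cite{Kung} derived these equations from the Tutte polynomials of freedom matroids, and showed that differences of Tutte polynomials of $(n,r)$-matroids are divisible by
$z=x+y-xy$. We shall work with the quotient
\[
D(M)=\frac{T(M)-x^ry^{n-r}}{z}=\sum_{i,j\ge0}d_{ij}x^iy^j .
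\]

\begin{lemma}\label{rec}
If $e$ is a loop, then $D(M)=yD(M\backslash e)$. If $e$ is an isthmus, then $D(M)=xD(M/e)$. If $e$ is ordinary, then
\[
D(M)=D(M\backslash e)+D(M/e)+x^{r-1}y^{n-r-1}.
\]
Hence $d_{ij}$ is a non-negative integer, and it is zero unless $i<r$ and $j<n-r$.
\end{lemma}

This is immediate from the deletion-contraction recursion for $T(M)$. Comparing coefficients, we have
\begin{equation}\label{td}
t_{ij}=d_{i-1,j}+d_{i,j-1}-d_{i-1,j-1}\qquad(i+j<n).
\end{equation}
Solving by induction on $j$, we see that when $n\ge i+j+2$, the coefficient $d_{ij}$ is a fixed linear form in the coefficients of $T(M)$ of degree at most $i+j+1$. For example, $d_{i0}=t_{i+1,0}$, and dually $d_{0j}=t_{0,j+1}$.

A {\em diagram} is a finite non-empty order ideal $\lambda$ in $\mathbb N^2$. Its {\em degree} is the maximum of $i+j$ over $\lambda$. Its {\em corners} are its maximal elements $c_k=(i_k,j_k)$, $1\le k\le s$, listed so that $i_1<\cdots<i_s$ and $j_1>\cdots>j_s$. Its {\em notches} are the meets $m_k=(i_k,j_{k+1})$, $1\le k<s$, of consecutive corners. The {\em Young form} of $\lambda$ is
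\[
Y_\lambda=\sum_{k=1}^s d_{c_k}-\sum_{k=1}^{s-1}d_{m_k}.
\]
By \eqref{td}, the diagram with corners $(i-1,j)$ and $(i,j-1)$ gives $Y_\lambda=t_{ij}$. A hook gives
$t_{a0}+t_{0b}-t_{10}$ with $a,b\ge2$. This form compares a coefficient of the chromatic polynomial and a coefficient of the flow polynomial, both expanded about $1$, with Crapo's beta invariant.

Our aim is to show that the inequalities $Y_\lambda\ge0$ do for graphs what Brylawski's equations do for matroids. We prove that {\em a linear form in finitely many $t_{ij}$ is non-negative on all sufficiently large graphs if and only if it is a non-negative combination of Young forms plus a linear combination of the forms $J_m$} (Theorem \ref{main2}). We also prove that {\em a minor-closed class satisfies all the inequalities $Y_\lambda\ge0$, each from some size on, if and only if it omits a line, the dual of a line, and a projective geometry over each finite field} (Theorem \ref{main1}).

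Kung \cite[Section 9]{Kung} asked about the vector spaces spanned by the Tutte polynomials of restricted classes, such as the graphic or the binary matroids. These two classes cannot be told apart by linear equations. Indeed, the base polytope of a freedom matroid can be subdivided into polytopes of graphic matroids \cite{CR,KMR}, and the Tutte polynomial is valuative. Our results show that they can be told apart by linear inequalities.

Among earlier inequalities on the $t_{ij}$ are Tutte's $t_{ij}\ge0$, the bounds of Swartz \cite{Swartz}, and the log-concavity of the sequence $t_{i0}$ \cite{ADH}. All of these hold for matroids in general. Ferroni and Fink \cite{FF} study the convex hull of the valuative invariants of matroids of fixed size and rank. The sign of a difference of Tutte polynomials divided by $z$ is studied by Kahl and Luttrell \cite{KL} and by Cho and Oxley \cite{CO}. We know of no earlier complete description of the linear inequalities for graphs.

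In Section \ref{cone} we show that the Young forms are the only candidates. Sections \ref{neighbours} and \ref{parallel} compare adjacent coefficients of $D(M)$. Matroids whose rank is a small fraction of their size are treated in Section \ref{small}. The remaining case, which is the heart of the proof, is treated in Section \ref{moving}. The main theorems are assembled in Section \ref{classes}, and the appendix lists the inequalities of degree at most $3$.

\section{A cone indexed by Young diagrams}\label{cone}

A {\em basic matroid} is the direct sum of $a$ isthmuses, $b$ loops, and either a bond $U_{1,m}$ or a circuit $U_{m-1,m}$. Basic matroids are graphic, and they belong to the join-irreducible basis of \cite{Kung}. Since $D(U_{1,m})=1+y+\cdots+y^{m-2}$, the quotient of a basic matroid with $m\ge h+2$ agrees in degrees at most $h$ with one of the series
\begin{equation}\label{gens}
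\frac{x^ay^b}{1-y},\qquad\frac{x^ay^b}{1-x}.
\end{equation}
Let $\Delta_h$ be the diagram $\{(i,j):i+j\le h\}$.

\begin{prop}\label{facets}
A linear form $L=\sum_{\Delta_h}c_{ij}d_{ij}$ is non-negative on all the series \eqref{gens} if and only if it is a non-negative combination of the forms $Y_\lambda$, $\lambda\subseteq\Delta_h$. These forms span distinct extreme rays of the cone they generate.
\end{prop}

\begin{proof}
Let $f(a,b)=\sum_{i\ge a,\,j\ge b}c_{ij}$. The map $L\mapsto f$ is a linear bijection onto the functions supported on $\Delta_h$, with inverse
\[
c_{ij}=f(i,j)-f(i+1,j)-f(i,j+1)+f(i+1,j+1).
\]
It sends $Y_\lambda$ to the indicator function of $\lambda$. The values of $L$ on the series \eqref{gens} are $f(a,b)-f(a+1,b)$ and $f(a,b)-f(a,b+1)$. They are all non-negative if and only if $f$ is order-reversing. Such a function is a non-negative combination of the indicator functions of its upper level sets, and these sets are diagrams. Finally, if two non-negative order-reversing functions add up to the indicator function of $\lambda$, then each of them is zero outside $\lambda$ and constant on $\lambda$.
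\end{proof}

Farkas' lemma gives the dual statement.

\begin{cor}\label{dual}
If $Y_\lambda(M)\ge0$ for all $\lambda\subseteq\Delta_h$, then $D(M)$ agrees in degrees at most $h$ with $P/(1-x)+Q/(1-y)$, for some polynomials $P$ and $Q$ with non-negative real coefficients.
\end{cor}

\section{Neighbouring coefficients}\label{neighbours}

The three lemmas which open this section hold for all matroids. The first is a form of the non-negativity of Brylawski's pointed Tutte polynomial \cite{BrySP}.

\begin{lemma}\label{contract}
If $e$ is not a loop, then $d_{i+1,j}(M)\ge d_{ij}(M/e)$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
We show that $D(M)-xD(M/e)$ has non-negative coefficients by induction on $n$. It is zero if $e$ is an isthmus, and any other loop or isthmus can be factored out. So suppose that all elements are ordinary. If $M/e$ consists of loops, then $D(M/e)=0$. Otherwise some element $f$ is ordinary in both $M$ and $M/e$. Apply Lemma \ref{rec} to $f$ in both matroids. The two extra monomials cancel, and induction applies to $M\backslash f$ and $M/f$.
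\end{proof}

\begin{lemma}\label{ratio}
If $i+j\le n-3$, then $(n-2-i-j)\,d_{i+1,j}\ge(r-1-i)\,d_{ij}$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $M$ has a loop, then either $j=0$ and $d_{ij}=0$, or we remove the loop and replace $j$ by $j-1$. This changes neither multiplier. An isthmus is handled in the same way, using $i$. So let $e$ be ordinary. If $i+j\le n-4$, then adding the inequalities for $M\backslash e$ and $M/e$ gives
\[
(n-3-i-j)\,d_{i+1,j}(M)\ge(r-1-i)\,d_{ij}(M)-d_{ij}(M/e),
\]
and we finish with Lemma \ref{contract}. If $i+j=n-3$, then $(r-1-i)d_{ij}$ can be positive only when $(i,j)=(r-2,n-r-1)$. In that case $d_{ij}(M\backslash e)=0$, and the assertion is Lemma \ref{contract}.
\end{proof}

Since $D(M^*;x,y)=D(M;y,x)$, it follows that if $n\ge h+2$ and $i+j<h$, then
\begin{equation}\label{mono}
d_{i+1,j}\ge\frac r{2n}\,d_{ij}\ \text{ if }r\ge2h,\qquad
d_{i,j+1}\ge\frac{n-r}{2n}\,d_{ij}\ \text{ if }n-r\ge2h.
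\end{equation}

\begin{lemma}\label{sum}
If $M$ has no loops and $i+j\le n-3$, then
\[
\sum_{e\in E}d_{ij}(M/e)=(r-i+j)\,d_{ij}+(i+1)\,d_{i+1,j}-(j+1)\,d_{i,j+1}.
\]
\end{lemma}

\begin{proof}
The polynomial $T(M/e)$ is the part of the subset expansion of $T(M)$ coming from the sets which contain $e$. Hence $\sum_eT(M/e)=\Theta T(M)$, where
\[
\Theta=r-(x-1)\partial_x+(y-1)\partial_y .
\]
As $z=1-(x-1)(y-1)$, the operator $\Theta$ commutes with multiplication by $z$. Also,
$\Theta(x^ry^{n-r})=nx^{r-1}y^{n-r}-(n-r)zx^{r-1}y^{n-r-1}$. Therefore
\[
\sum_eD(M/e)=\Theta D(M)-(n-r)x^{r-1}y^{n-r-1},
\]
and we take the coefficient of $x^iy^j$.
\end{proof}

We say that $M$ is {\em $h$-rising} if $d_{i,j+1}\ge d_{ij}$ whenever $i+j<h$. Equivalently, $(1-y)D(M)$ has non-negative coefficients in degrees at most $h$. If $M$ is $h$-rising and $\lambda$ has degree $h$, then $d_{c_k}\ge d_{m_k}$ for all $k<s$, and so $Y_\lambda(M)\ge0$. The next lemma shows that there is room to spare.

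\begin{lemma}\label{slack}
Let $\lambda$ have degree $h$, and let $0<\xi\le1$ and $0\le\varepsilon\le1$. Suppose that $d_{i+1,j}\ge\xi d_{ij}$ and $d_{i,j+1}\ge(1-\varepsilon)d_{ij}$ whenever $i+j<h$. Then
\[
Y_\lambda\ge\big((\xi^h/2)^h-h\varepsilon\big)\sum_{k<s}d_{m_k}.
\]
\end{lemma}

\begin{proof}
We have $d_{c_k}\ge(1-h\varepsilon)d_{m_k}$ and $d_{c_{k+1}}\ge\xi^hd_{m_k}$. Put $w_k=(\xi^h/2)^{s-k}$. Then
\[
Y_\lambda=w_1d_{c_1}+\sum_{k<s}\big((1-w_k)d_{c_k}+w_{k+1}d_{c_{k+1}}-d_{m_k}\big).
\]
Since $w_{k+1}\xi^h=2w_k$, the $k$th summand is at least $(w_k-h\varepsilon)d_{m_k}$. As $s\le h+1$, we have $w_k\ge(\xi^h/2)^h$.
\end{proof}

\section{Parallel elements}\label{parallel}

Let $K\subseteq E$. To {\em expand $M$ away from $K$}, we repeatedly replace a matroid by its deletion and its contraction at an ordinary element outside $K$. We stop when no such element remains. Loops and isthmuses are never removed. Each of the resulting {\em leaves} is a minor of $M$, and it is the direct sum of a matroid on $K$, some loops and some isthmuses. By Lemma \ref{rec}, if $|K|\ge h+2$, then
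\begin{equation}\label{additive}
d_{ij}(M)=\sum_{\text{leaves }L}d_{ij}(L)\qquad(i+j\le h).
\end{equation}
In particular, $M$ is $h$-rising if all the matroids on $K$ which occur are $h$-rising.

Throughout, $\ell\ge2$ and $h\ge1$. A {\em point} is a flat of rank one.

\begin{lemma}\label{lowrank}
If $M$ has no $U_{2,\ell}$-minor and $n\ge(h+2)\ell^r$, then $M$ is $h$-rising.
\end{lemma}

\begin{proof}
Contracting a point and using induction, we see that $M$ has at most $\ell^r$ points. So there is a set $K$ of rank at most $1$ with $|K|\ge h+2$. Expand away from $K$. A matroid $N$ on $K$ of rank $0$ has $D(N)=0$. One of rank $1$ with $b$ loops has $(1-y)D(N)=y^b-y^{|K|-1}$. Both are $h$-rising.
\end{proof}

\begin{lemma}\label{pairs}
Let $\kappa=(h+2)\ell^{3h}$. If $M$ has no $U_{2,\ell}$-minor and has $\kappa$ disjoint pairs of parallel elements, then $M$ is $h$-rising.
\end{lemma}

\begin{proof}
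Expand away from the union $K$ of the pairs. Each matroid $N$ on $K$ which occurs is obtained from a $(\kappa,\rho)$-matroid $N_0$, for some $\rho$, by doubling every element. If $\rho<3h$, then Lemma \ref{lowrank} applies to $N$. Suppose that $\rho\ge3h$. The subset expansion gives the standard formula
\[
T(N)=(1+y)^\rho\,T\Big(N_0;\frac{x+y}{1+y},y^2\Big)
\]
(see \cite{BO}). This substitution fixes $(x-1)(y-1)$, and hence fixes $z$. Therefore
\[
D(N)=\sum_{a,b}d_{ab}(N_0)(x+y)^ay^{2b}(1+y)^{\rho-a}+y^{2\kappa-2\rho}\,\frac{(x+y)^\rho-(xy)^\rho}{z}.
\]
The last term has no monomial of degree less than $\kappa-1$. It can be ignored, as can the summands with $a>h$. If $a\le h$, then $\rho-a\ge2h$, and $(1-y)(1+y)^{\rho-a}$ has non-negative coefficients in degrees at most $h$.
\end{proof}

\section{Matroids of small relative rank}\label{small}

By the dual of Lemma \ref{ratio}, the ratio $d_{i,j+1}/d_{ij}$ is at least about $1-r/n$, and uniform matroids attain this bound. Excluding a line improves the error from $r/n$ to any power of $r/n$.

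\begin{lemma}\label{power}
Let $A\ge1$ be an integer and let $n_0=(h+2)\ell^{A+h}+h$. If $M$ has no $U_{2,\ell}$-minor, $n\ge n_0$ and $i+j<h$, then
\[
d_{ij}-d_{i,j+1}\le\binom{n_0}{A}\Big(\frac rn\Big)^Ad_{ij}.
\]
\end{lemma}

\begin{proof}
Put $\rho=r-i-1$ and $\nu=n+h-i-j$. Define $\varphi(\rho,\nu)=\binom{n_0}A\binom\rho A/\binom\nu A$ if $\rho\ge A$, and $\varphi(\rho,\nu)=0$ otherwise. It suffices to prove that
\[
d_{ij}-d_{i,j+1}\le\varphi(\rho,\nu)\,d_{ij}\qquad\text{whenever }\nu\ge n_0\text{ and }i+j<h .
\]
We use induction on $n$. If $\rho<A$, then $r\le A+h$ and $n\ge n_0-h$, so that $M$ is $h$-rising by Lemma \ref{lowrank}. If $\rho\ge A$ and $\nu=n_0$, then $\varphi\ge1$. Loops and isthmuses are removed as in the proof of Lemma \ref{ratio}, and this changes neither $\rho$ nor $\nu$.

We may thus assume that $\rho\ge A$, that $\nu>n_0$, that all elements are ordinary, and that $d_{i,j+1}<d_{ij}$. By Lemma \ref{sum}, $\sum_ed_{ij}(M/e)\ge\rho\,d_{ij}$. So for some $e$ we have $d_{ij}(M/e)=\pi d_{ij}$ with $\pi\ge\rho/n\ge\rho/\nu$. Applying induction to $M\backslash e$ and $M/e$, we obtain
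\begin{align*}
d_{ij}-d_{i,j+1}&\le\big((1-\pi)\varphi(\rho,\nu-1)+\pi\varphi(\rho-1,\nu-1)\big)d_{ij}\\
&=\varphi(\rho,\nu)\,\frac{\nu}{\nu-A}\Big(1-\frac{\pi A}\rho\Big)d_{ij}\le\varphi(\rho,\nu)\,d_{ij}.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{unbalanced}
For every $\ell$ and every diagram $\lambda$, there is $\delta>0$ such that $Y_\lambda(M)\ge0$ for all sufficiently large $(n,r)$-matroids $M$ with $r\le\delta n$ and no $U_{2,\ell}$-minor.
\end{prop}

\begin{proof}
We may assume that the degree $h$ of $\lambda$ is positive. If $r<2h$, use Lemma \ref{lowrank}. Otherwise put $p=r/n$ and $A=h^2+1$. By \eqref{mono} and Lemma \ref{power}, when $p$ is small we can apply Lemma \ref{slack} with $\xi=p/2$ and $\varepsilon=\binom{n_0}Ap^A$. Here $(\xi^h/2)^h$ is a constant multiple of $p^{A-1}$, so it exceeds $h\varepsilon$ for all small $p$.
\end{proof}

\section{Moving elements forward}\label{moving}

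When the rank and the nullity are comparable, we shall find an expansion in which a fixed proportion of the leaves have many parallel pairs. As in the permutation Tutte polynomial of \cite{BCCP}, we average activities over all orderings of $E$. Bounds on the number of points have also been applied to fundamental circuits, for another purpose, in \cite{DHKMU}.

Let $B$ be a basis of $M$. Call $b\in B$ and $e\notin B$ {\em neighbours} if $B-b+e$ is a basis. For $K\subseteq E$, let $M_B(K)$ be the restriction of $M/(B\setminus K)$ to $K$. An element of $K$ is a loop or an isthmus of $M_B(K)$ exactly when it has no neighbour in $K$.

Given an ordering $\sigma=e_1e_2\ldots e_n$ of $E$, put $E_k=\{e_1,\ldots,e_k\}$. An element is {\em active} if none of its neighbours precedes it. A {\em configuration} is a triple $(\sigma,k,B)$ in which $e_k$ is not active. Its {\em marked} elements are the elements of $E_k$ and the active elements outside $E_k$. It has {\em type} $(i,j)$ if $i+1$ marked elements lie in $B$ and $j+1$ lie outside $B$. As $E_k$ contains a pair of neighbours, we have $i,j\ge0$ and $2\le k\le i+j+2$.

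The {\em $(\sigma,l)$-expansion} is the expansion away from $E_l$ which examines $e_n,e_{n-1},\ldots,e_{l+1}$ in turn. It has one leaf for each set of the form $B\setminus E_l$. The {\em leaf of $B$} is the direct sum of $M_B(E_l)$ and the active elements outside $E_l$. Those in $B$ are isthmuses and the others are loops.

\begin{lemma}\label{count}
Let $i+j\le h\le l-2$, and let $L$ be a leaf of the $(\sigma,l)$-expansion. The number of configurations $(\sigma,k,B)$ of type $(i,j)$ such that $L$ is the leaf of $B$ lies between $d_{ij}(L)$ and $2^{h+2}d_{ij}(L)$.
\end{lemma}

\begin{proof}
Compute $D(L)$ by applying Lemma \ref{rec} to $e_l,e_{l-1},\ldots,e_1$ in turn. One monomial is produced for each pair $(k,B\setminus E_k)$ such that $L$ is the leaf of $B$, $k\le l$, and $e_k$ is ordinary in $M_B(E_k)$. The exponent of this monomial is the type of $(\sigma,k,B)$. For type $(i,j)$ we have $k\le h+2\le l$, and each such pair comes from at least one and at most $2^k$ bases.
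\end{proof}

Now fix a diagram $\lambda$ of degree $h$ with at least two corners. Let $\mu$ be the order ideal generated by its notches, and put
\[
\|M\|=\sum_{(i,j)\in\mu}d_{ij}(M).
\]
Then $Y_\lambda(M)\ge-\|M\|$. If $(i,j)\in\mu$, then both $(i+1,j)$ and $(i,j+1)$ lie in $\lambda$.

\begin{prop}\label{balanced}
Let $\C$ be a minor-closed class in which every matroid of rank $r$ has at most $cr^2$ points, where $c\ge1$, and let $0<\delta\le1/2$. There is $\gamma>0$ with the following property. For every $m$, every sufficiently large $(n,r)$-matroid $M$ in $\C$ with $\delta n\le r\le(1-\delta)n$ satisfies one of the following.
\begin{enumerate}
\item $Y_\lambda(M)\ge\|M\|$.
\item There is an expansion of $M$ away from a set of at least $\max(m,h+2)$ elements in which the sum of $\|L\|$, over the leaves $L$ with $Y_\lambda(L)\ge\gamma\|L\|$, is at least $\gamma\|M\|$.
\end{enumerate}
\end{prop}

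\begin{proof}
Fix $\ell>4c$, so that $U_{2,\ell}\notin\C$, and let $\kappa$ be as in Lemma \ref{pairs}. The constants $C_1$, $C_2$, $q_0$, $\eta$, $t_0$ and $\gamma$ below depend only on $\lambda$, $c$ and $\delta$.

By \eqref{mono}, for every $(i,j)\in\lambda$ there is a corner whose coefficient is at least $(\delta/2)^hd_{ij}$. Put $C_1=2|\lambda|(2/\delta)^h$. If $\sum_\lambda d_{ij}\ge C_1\|M\|$, then the coefficients at the corners add up to at least $2\|M\|$, and (1) holds. We may therefore assume that $\sum_\lambda d_{ij}<C_1\|M\|$. Let $\Omega$ and $\Lambda$ be the sets of all configurations with type in $\mu$ and in $\lambda$, respectively. By Lemma \ref{count} and \eqref{additive},
\[
|\Omega|\ge n!\,\|M\|>0\qquad\text{and}\qquad|\Lambda|\le2^{h+2}C_1|\Omega| .
\]

\smallskip\noindent{\em Step 1. Most elements have an early neighbour.}
Let $h+2\le t\le n/2$. Choose $\omega\in\Omega$ and then $e\notin E_t$, both uniformly at random. Let $u_t$ be the probability that $e$ has no neighbour in $E_t$.

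Suppose that $e$ has no such neighbour. Move it to position $t+1$, keeping $k$, $B$ and the relative order of the other elements. Then $e$ is active. No other element becomes active, because no other element loses a predecessor. So the new configuration $\omega'$ lies in $\Lambda$. We can recover $(\omega,t,e)$ from $\omega'$ by naming one of its at most $h+2$ marked elements and the former position of that element. Hence $\sum_t(n-t)u_t|\Omega|\le(h+2)n|\Lambda|$, and
\begin{equation}\label{series}
\sum_{h+2\le t\le n/2}u_t\le C_2,\qquad\text{where }C_2=(h+2)2^{h+3}C_1 .
\end{equation}

\smallskip\noindent{\em Step 2. A random sample contains parallel pairs.}
Put
\[
q_0=1-\exp\big(-\delta^2/(64c\kappa^2)\big),\qquad\eta=q_0^\kappa/4 .
\]
Let $t_0\ge h+2$ be a large constant. Since the harmonic series diverges, \eqref{series} gives an integer $t\ge\max(m,t_0)$ with $tu_t\le\eta/2$, and $t$ is bounded above independently of $M$. We may thus assume that $n$ is as large as we please compared with $t$.

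Choose $\omega\in\Omega$ uniformly. Then choose $g_1,\ldots,g_t$ uniformly and independently from $E\setminus E_t$. Put $K=E_t\cup\{g_1,\ldots,g_t\}$ and $M'=M/(B\setminus K)$. Consider the following events.
\begin{enumerate}
\item[(a)] The elements $g_1,\ldots,g_t$ are distinct.
\item[(b)] Each $g_i$ has a neighbour in $E_t$.
\item[(c)] There are at least $\delta t/2$ indices with $g_i\in B$, and at least $\delta t/2$ with $g_i\notin B$.
\item[(d)] There are $\kappa$ disjoint pairs of indices $\{i,j\}$ such that $g_i$ and $g_j$ lie outside $B$ and have the same closure in $M'$.
\end{enumerate}
Event (a) fails with probability at most $t^2/(n-t)\le\eta/2$. Event (b) fails with probability at most $tu_t\le\eta/2$. Given $\omega$, each $g_i$ lies in $B$ with probability between $3\delta/4$ and $1-3\delta/4$. By Chebyshev's inequality, (c) has probability at least $1/2$ when $t_0$ is large.

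Now condition on $\omega$, on the set of indices with $g_i\in B$, and on the values of those $g_i$. Suppose that (c) holds. The matroid $M'$ is now determined. It lies in $\C$ and has rank at most $2t$, so its elements have at most $Q=4ct^2+1$ different closures. The remaining $g_i$ are independent and uniform on $E\setminus(E_t\cup B)$. Form $\kappa$ disjoint groups of $w=\lfloor\delta t/(2\kappa)\rfloor$ of them. By Maclaurin's inequality, $w$ independent samples from a distribution on at most $Q$ values are all different with probability at most $\exp(-w(w-1)/(2Q))$. This is at most $1-q_0$ when $t_0$ is large. The groups are independent, so (d) has conditional probability at least $q_0^\kappa$.

It follows that (c) and (d) hold together with probability at least $2\eta$, and that all four events hold with probability at least $\eta$. When they do, (b) shows that the elements in (d) are not loops of $M'$. So $M_B(K)$ has $\kappa$ disjoint parallel pairs, and its rank and nullity are both at least $\delta t/2$.

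\smallskip\noindent{\em Step 3. Moving the sample forward.}
Call a leaf of a $(\sigma,2t)$-expansion {\em good} if it has at most $3t$ elements, it has $\kappa$ disjoint parallel pairs, and its rank and nullity are both at least $\delta t/2$.

When (a)--(d) hold, move $g_1,\ldots,g_t$ to positions $t+1,\ldots,2t$. By (b), none of them is active, and no other element becomes active. So the new configuration $\omega'$ lies in $\Omega$. It has at most $h\le t$ active elements after position $2t$, and so the leaf of its basis is good.

There are at least $\eta|\Omega|(n-t)^t$ choices of $(\omega,g_1,\ldots,g_t)$ satisfying (a)--(d). Each is determined by $\omega'$ and the former positions of the $g_i$, for which there are at most $(n-t)^t$ possibilities. Hence at least $\eta|\Omega|\ge\eta\,n!\,\|M\|$ configurations in $\Omega$ have a good leaf. At least $\eta\|M\|$ of them share one ordering $\sigma$. By Lemma \ref{count}, the good leaves of the $(\sigma,2t)$-expansion satisfy
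\[
\sum_{L\text{ good}}\|L\|\ge2^{-h-2}\eta\,\|M\| .
\]

\smallskip\noindent{\em Step 4. Good leaves have room to spare.}
Let $L$ be good and put $\xi=\delta/12$. When $t_0$ is large, \eqref{mono} shows that $d_{i+1,j}(L)$ and $d_{i,j+1}(L)$ are both at least $\xi d_{ij}(L)$ for $i+j<h$. In particular, $\sum_kd_{m_k}(L)\ge\xi^h\|L\|/|\mu|$. By Lemma \ref{pairs}, $L$ is $h$-rising. Lemma \ref{slack}, with $\varepsilon=0$, now gives
\[
Y_\lambda(L)\ge\frac{(\xi^h/2)^h\,\xi^h}{|\mu|}\,\|L\| .
\]
Thus (2) holds, with $\gamma$ the smaller of this multiplier and $2^{-h-2}\eta$.
\end{proof}

\section{Classes of matroids}\label{classes}

We need the following part of the growth rate theorem. It was conjectured by Kung, and its proof was completed by Geelen, Kung and Whittle \cite{GKW}.

\begin{thm}\label{growth}
Let $\C$ be a minor-closed class which does not contain all the lines $U_{2,n}$. Then either there is $c$ such that every matroid of rank $r$ in $\C$ has at most $cr^2$ points, or $\C$ contains all $\GF(q)$-representable matroids for some prime power $q$.
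\end{thm}

\begin{thm}\label{main1}
The following are equivalent for a minor-closed class $\C$ of matroids.
\begin{enumerate}
\item For every diagram $\lambda$, all sufficiently large matroids $M$ in $\C$ satisfy $Y_\lambda(M)\ge0$.
\item $\C$ does not contain all the matroids $U_{2,n}$, it does not contain all the matroids $U_{n-2,n}$, and for no prime power $q$ does it contain all $\GF(q)$-representable matroids.
\item There is $c$ such that every matroid of rank $r$ which lies in $\C$, or whose dual lies in $\C$, has at most $cr^2$ points.
\end{enumerate}
\end{thm}

\begin{proof}
Applying Theorem \ref{growth} to $\C$ and to its dual class shows that (2) implies (3).

Assume (3). By Lemma \ref{rec}, we may suppose that $\lambda$ has at least two corners. Apply Proposition \ref{unbalanced} to $M$ and $\lambda$, and also to $M^*$ and the transpose of $\lambda$. We obtain $\delta\in(0,1/2]$ such that $Y_\lambda(M)\ge0$ for all sufficiently large $M$ in $\C$ with $r\le\delta n$ or $r\ge(1-\delta)n$. Let $\gamma$ be given by Proposition \ref{balanced} for this $\delta$.

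Call a number $\alpha\ge0$ {\em admissible} if there is $m$ such that $Y_\lambda(M)\ge-\alpha\|M\|$ for all $M$ in $\C$ with at least $m$ elements. The number $1$ is admissible. Let $\alpha$ be admissible, and apply Proposition \ref{balanced} with the corresponding $m$. In case (2) of that proposition, every leaf lies in $\C$ and has at least $m$ elements. So \eqref{additive} gives
\[
Y_\lambda(M)=\sum_LY_\lambda(L)\ge\gamma^2\|M\|-\alpha\|M\| .
\]
In all other cases, $Y_\lambda(M)\ge0$. Hence $\max(0,\alpha-\gamma^2)$ is admissible. As $\gamma$ does not depend on $m$, we reach $0$ in finitely many steps. This proves (1).

It remains to show that (1) implies (2). For $n\ge4$, the Young form $t_{30}+t_{02}-t_{10}$ takes the value $0+(n-3)-(n-2)=-1$ on $U_{2,n}$. Its transpose takes the same value on $U_{n-2,n}$.

Suppose that $\C$ contains all $\GF(q)$-representable matroids. We use the Gilbert--Varshamov argument. Let $n$ be even, and let $R$ be a uniformly random $n/2\times n/2$ matrix over $\GF(q)$. A given non-zero vector lies in the row space of $[I\,|\,R]$ with probability at most $q^{-n/2}$, and the same bound holds for the null space. If $\theta>0$ is small, then only $o(q^{n/2})$ vectors have weight at most $\theta n$. So $\C$ contains arbitrarily large matroids $M$ in which every circuit and every cocircuit has more than $\theta n$ elements.

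Let $M$ be such a matroid, with $b$ bases, and put $\tau_l=\sum_{i+j=l}t_{ij}$. For any ordering, $\tau_l$ is the number of bases with exactly $l$ active elements. An element is active when it comes first in its fundamental circuit or cocircuit. Under a random ordering this has probability less than $1/(\theta n)$. Thus the mean number of active elements is less than $1/\theta$. With $k=\lceil2/\theta\rceil$, Markov's inequality gives $\tau_1+\cdots+\tau_k\ge b/2$.

Put $h=5k$. If (1) held, then for large $M$ we could apply Corollary \ref{dual}. Multiplying by $z$ and setting $y=x$, we would find that $\sum_l\tau_lx^l$ agrees in degrees at most $h+1$ with
\[
(a_0+a_1x+a_2x^2+\cdots)(2x+x^2+x^3+\cdots),
\]
where all $a_l\ge0$. Put $S_l=a_0+\cdots+a_{l-1}$. Then $S_l\le\tau_l\le2S_l$ for $l\le h+1$, and $S_l$ is non-decreasing. Hence $S_k\ge b/(4k)$, and each of the $4k+2$ numbers $\tau_k,\ldots,\tau_{h+1}$ is at least $b/(4k)$. Their sum exceeds $b$, which is a contradiction.
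\end{proof}

Over a finite field, the dividing line in Theorem \ref{main1} is the one found by Nelson and van Zwam \cite{NvZ} for the existence of asymptotically good codes.

\begin{thm}\label{main2}
Let $\C$ be a minor-closed class which satisfies the conditions of Theorem \ref{main1} and contains the basic matroids. For example, $\C$ may be the class of graphic, planar graphic, cographic or regular matroids. Let $N\ge1$. A real linear form $\sum_{i+j\le N}c_{ij}t_{ij}$ is non-negative on all sufficiently large members of $\C$ if and only if it can be written as
\[
\sum_{\lambda\subseteq\Delta_{N-1}}a_\lambda Y_\lambda+\sum_{m=0}^Nb_mJ_m,\qquad a_\lambda\ge0,\quad b_m\in\mathbb R .
\]
Modulo the forms $J_m$, the cone of such forms has exactly $\frac1{N+2}\binom{2N+2}{N+1}-1$ extreme rays, one for each diagram contained in $\Delta_{N-1}$.
\end{thm}

\begin{proof}
Sufficiency follows from Theorem \ref{main1} and Brylawski's equations.

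For necessity, let $V$ be the space of all arrays $(t_{ij})_{i+j\le N}$ obtained by \eqref{td} from arrays $(d_{ij})_{i+j\le N-1}$. The map from the $d_{ij}$ to the $t_{ij}$ is injective, so $V$ has codimension $N+1$. The series $x^ay^b/(1-y)$ span all arrays $(d_{ij})$, so $V$ is spanned by the arrays of large basic matroids. The forms $J_0,\ldots,J_N$ therefore vanish on $V$. They are independent, since $J_m$ is the first to involve $t_{m0}$. Hence they span the annihilator of $V$.

On $V$, the given form is a linear form in the $d_{ij}$. It is non-negative on large basic matroids, and hence on the series \eqref{gens}. Now apply Proposition \ref{facets} with $h=N-1$. The order ideals of $\Delta_{N-1}$, including the empty one, are counted by the Catalan number $\frac1{N+2}\binom{2N+2}{N+1}$.
\end{proof}

Theorem \ref{main2} also covers every proper minor-closed class of binary matroids which contains the basic matroids. In particular, all these classes satisfy the same linear inequalities.

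Several questions remain. The sizes from which our proof gives $Y_\lambda\ge0$ are very large, and we do not know the true thresholds for graphs. The necessity part of Theorem \ref{main2} uses loops and isthmuses, so $2$-connected graphs may satisfy further inequalities. Finally, Theorem \ref{main1} shows that all binary matroids, and hence all matroids, satisfy strictly fewer inequalities than graphs do. We have not determined these two cones.

\section{Appendix. The inequalities of degree at most $3$}

There are thirteen diagrams in $\Delta_2$. Using $d_{11}=t_{21}+t_{20}-t_{30}$, we find that nine of them give the inequalities
\[
t_{10},\ t_{20},\ t_{02},\ t_{11},\ t_{30},\ t_{21},\ t_{12},\ t_{03}\ \ge\ 0,\qquad t_{21}+t_{20}\ge t_{30}.
\]
These hold for all matroids with at least four elements. The other four diagrams give the following.
\[
\begin{array}{lcl}
\text{corners}&\qquad&\text{inequality}\\[2pt]
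(0,1),(2,0)&&t_{30}+t_{02}\ge t_{10}\\
(0,2),(1,0)&&t_{20}+t_{03}\ge t_{10}\\
(0,2),(2,0)&&t_{30}+t_{03}\ge t_{10}\\
(0,2),(1,1),(2,0)&&t_{21}+t_{03}\ge t_{02}
\end{array}
\]
By Theorem \ref{main2}, every linear inequality in the $t_{ij}$ with $i+j\le3$ which holds for all large graphs follows from these thirteen and $J_0=J_1=J_2=J_3=0$.

The last inequality shows that both the restriction on the size and the restriction on the class are needed. The complete graph $K_4$ has
\[
T(K_4)=x^3+3x^2+2x+4xy+2y+3y^2+y^3,
\]
so that $t_{21}+t_{03}-t_{02}=-2$. For the uniform matroid $U_{k,2k}$ with $k\ge2$, the same form equals $-\binom{2k-4}{k-2}$.

\end{document}
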